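\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}

\title{Multisecant lines of knotted spheres and group homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{57K45; 57M07; 53A07; 14P25}
\keywords{quadrisecant, 2-knot, twist-spun knot, group homology, simplicial volume}

\begin{abstract}
We extend the quadrisecant theorem of Pannwitz to higher dimensions.
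If the Seifert hypersurface of a tame $n$-knot in $\R^{n+2}$ is non-zero in the homology of the commutator subgroup over some field, then the knot has $2n+2$ collinear points.
This number is optimal, and such knots exist for every $n \geq 2$.
In particular, every tame embedding of the $m$-twist spin ($m \geq 2$) of a non-trivial knot has six collinear points, whereas every ribbon $2$-knot has an embedding with at most four.
For a generic knot, we also bound the number of $(2n+2)$-secant lines from below by a constant times the square of its Gromov norm.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
A quadrisecant of a knot in $\R^3$ is a line which meets the knot in four points.
In 1933, Pannwitz \cite{pannwitz} showed that every non-trivial polygonal knot in general position has one.
Morton and Mond \cite{morton-mond} proved this for generic smooth knots, and Kuperberg \cite{kuperberg} for all tame knots (see \cite{denne} for a survey).
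Four is the largest number one can expect, because the lines form a $4$-dimensional family and meeting a curve is one condition.
For an $n$-knot in $\R^{n+2}$, the same count gives $2n+2$.
This raises the question whether knotting can force so many collinear points when $n \geq 2$.
The first case is whether some $2$-knot has six collinear points in every position.
Kuperberg's proof builds a spanning disk out of chords and applies Dehn's lemma, so it is special to dimension three.
We know of no answer in the literature for any $n \geq 2$.

In this paper we answer the question for all $n$.
A capped Seifert hypersurface of an $n$-knot $K$ represents a class in the $(n+1)$-st homology of the commutator subgroup of the knot group.
We will show that if this class is non-zero over some field, then $K$ has $2n+2$ collinear points (Theorem \ref{thm:main}).
The knot only has to be tame, and no general position is assumed.

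Call the \emph{order} of a smooth knot the least $k$ such that some isotopic smooth knot meets every line in at most $k$ points.
We first apply the theorem to $2$-knots.
A $2$-knot has order six if its Alexander module has $\Z$-torsion, or if it is fibered and the group of the fiber is not free.
This covers the $m$-twist spin of every non-trivial knot for $m \geq 2$.
Non-triviality alone is not enough, since ribbon $2$-knots have order at most four (Theorem \ref{thm:two_knots}).
Then we show, for any $n \geq 2$, that each of $2, 4, \dots, 2n+2$ is the order of an $n$-knot (Theorem \ref{thm:all_orders}).
Finally we prove that a generic $n$-knot has at least $c_n \|K\|^2$ lines meeting it in $2n+2$ points, where $\|K\|$ is the Gromov norm of the class above (Theorem \ref{thm:count}).
We do not know whether every non-ribbon $2$-knot has order six, or whether odd orders occur.

The main tool is a real-valued Alexander numbering along a line.
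By rounding it, we lift the line to the universal covering of the knot complement in at most $k+1$ ways, where $k$ is the number of times the line comes close to the knot.
These lifts give a classifying map whose image has small dimension unless some line meets the knot often.

We remark that J. Viro \cite{viro} counted the lines through four submanifolds of $\R^d$ by products of linking numbers, and our argument also evaluates a product of two classes.
Invariants of classical knots are obtained from secants in \cite{BCSS} and \cite{nikonov}.
The class of a Seifert hypersurface and its norm were used as obstructions to being ribbon by Cochran \cite{cochran} and Ruberman \cite{ruberman}.
The principle that simplicial volume bounds the number of deepest singularities is due to Gromov \cite{gromov_sing}; see also \cite{alpert-katz}.
Our use of ordered pairs of points on a line is modeled on the second James--Hopf invariant (compare \cite{FRS}) and on Chen's iterated integrals \cite{chen}.
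For the counting theorem we use the simplicial cochains on a quandle of Inoue and Kabaya \cite{inoue-kabaya}, and Kabaya's averaging over the powers of a meridian \cite{kabaya}.

The sections are arranged in the following way.
Section \ref{sec:homology} contains what we need from group homology.
We lift lines in Section \ref{sec:numbering} and prove the existence of secants in Section \ref{sec:secants}.
We discuss $2$-knots in Section \ref{sec:two_knots} and knots of any dimension in Section \ref{sec:general}.
In Section \ref{sec:count}, we count the secants.
For the existence of six collinear points on a twist-spun knot, it is enough to read Sections \ref{sec:homology}--\ref{sec:secants}.

\section{Group homology of knots}
\label{sec:homology}
In this section we fix notation, define the Seifert class, and construct a space in which it can be detected.
Throughout the paper $n \geq 2$, $d = n+2$, $S^d = \R^d \cup \{\infty\}$, and $\F$ is a field.

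\subsection{The Seifert class}
A \emph{smooth $n$-knot} is a smoothly embedded $n$-sphere in $\R^d$.
A \emph{tame $n$-knot} is the image of a smooth one under a homeomorphism of $\R^d$.
We transport tubular neighborhoods and the invariants below by this homeomorphism.

Let $K$ be a tame $n$-knot and $K \times \C \subset \R^d$ a bounded open tubular neighborhood.
Put
\[
N_r = K \times \{ |z| \leq r \}, \quad N = N_1, \quad E = S^d - \Int N .
\]
Let $G = \pi_1(E)$, let $\alpha : G \to \Z$ be the abelianization, and let $G'$ be its kernel.
The closed oriented manifold $M = E \cup (D^{n+1} \times S^1)$ obtained by surgery on $K$ has fundamental group $G$.
We denote the image of $[M]$ in $H_d(G;\F)$ by $b(K)$.
Consider the Wang sequence
\begin{equation}
\label{eq:wang}
H_d(G';\F) \to H_d(G;\F) \xrightarrow{\partial} H_{n+1}(G';\F) \xrightarrow{\mu_* - 1} H_{n+1}(G';\F),
\end{equation}
where a meridian $\mu$ acts by conjugation.

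\begin{definition}
The \emph{Seifert class} of $K$ over $\F$ is $\sigma(K) = \partial b(K) \in H_{n+1}(G';\F)$.
We call $K$ \emph{essential} if $\sigma(K) \neq 0$ over some field.
\end{definition}

Cap off a Seifert hypersurface by a disk in $M$ and lift it to the infinite cyclic covering $M'$ of $M$.
By naturality of the Wang sequence, this lift represents $\sigma(K)$ up to sign.
If $K$ is fibered with closed fiber $Y$, then $G' = \pi_1(Y)$ and $\sigma(K)$ is the image of $\pm[Y]$.

\begin{lemma}
\label{lem:omega}
If $\sigma(K) \neq 0$, there is $\omega \in H^d(G;\F)$ with $\langle \omega, b(K) \rangle = 1$ and $\omega \cup \omega = 0$.
\end{lemma}
\begin{proof}
By (\ref{eq:wang}), $b(K)$ is not in the image of $H_d(G';\F)$.
So there is a class $\omega$ which restricts to zero on $G'$ and has value $1$ on $b(K)$.
Realize $\alpha$ by a map $BG \to S^1$, and cover $BG$ by the preimages of two open arcs.
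Each preimage lifts to the infinite cyclic covering, so $\omega$ vanishes on both.
Hence $\omega \cup \omega = 0$.
\end{proof}

\begin{proposition}
\label{prop:essential}
A $2$-knot $K$ is essential in each of the following cases.
\begin{enumerate}
\item $H_2(G';\F) \neq 0$ for some $\F$. This holds if $G'/G''$ has $\Z$-torsion.
\item $K$ is fibered and $G'$ is not free.
\item $K$ is the $m$-twist spin of a non-trivial classical knot and $m \geq 2$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) By Milnor's duality theorem \cite{milnor}, $H^3(M';\F) \cong \F$, and the cup product $H^1(M';\F) \times H^2(M';\F) \to H^3(M';\F)$ is a perfect pairing.
Since $H_4(M';\F) = 0$, the class $\partial [M]$ generates $H_3(M';\F)$.
The map $H^i(G';\F) \to H^i(M';\F)$ is bijective for $i=1$ and injective for $i=2$.
So some product of classes of $G'$ is non-zero on $\sigma(K)$.
If $G'/G''$ has an element of prime order $p$, then $H_2(G';\Z/p) \neq 0$ by the universal coefficient theorem.

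(2) The closed fiber $Y$ has a prime summand $Y_1$ which is aspherical or has a finite non-trivial fundamental group.
The class $[Y_1]$ generates $H_3(\pi_1(Y_1);\Z)$, which is a non-trivial cyclic group, so it is non-zero modulo some prime.
The collapsing map $Y \to Y_1$ sends $[Y]$ to $[Y_1]$.

(3) By Zeeman \cite{zeeman}, $K$ is fibered and $Y$ is the $m$-fold cyclic branched covering of the classical knot.
This manifold is not simply connected \cite{morgan-bass} and contains no non-separating sphere \cite{plotnick}.
So $\pi_1(Y)$ is not free, and (2) applies.
\end{proof}

\subsection{Colors and cones}
\label{subsec:cones}
Fix $R$ such that the closure of $K \times \C$ lies in $\{|p| < R-1\}$, and put $O = \{ |p| > R-1 \} \cup \{\infty\}$.
Let $\widetilde{X}$ be the universal covering of $S^d - K$.
Let $Q$ be the set of components of the preimage of $(K \times \C^*) \cup O$ in $\widetilde{X}$.
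The \emph{color} of a point of this preimage is the component $x \in Q$ containing it.
The group $G$ has two orbits in $Q$.
The orbit over $K \times \C^*$ is the knot quandle $G/\langle \mu \rangle$.
The orbit over $O$ is free.
We fix an element $\widetilde{O}$ of it and identify $g \in G$ with $g\widetilde{O}$.

Let $EG$ be the realization of the simplicial set whose $j$-simplices are the tuples $(g_0, \dots, g_j) \in G^{j+1}$, and let $BG = EG/G$.
We regard the point with barycentric coordinates $(\lambda_0, \dots, \lambda_j)$ as the step function $[0,1) \to G$ which takes the values $g_0, \dots, g_j$ on consecutive half-open intervals of lengths $\lambda_0, \dots, \lambda_j$.
The join $EG * Q$ is the union of cones on $EG$, one for each color.
We write its points as $(1-r)\gamma + r x$, and define
\[
A = (EG * Q)/G .
\]
This is $BG$ with a cone on $EG/\langle \mu \rangle \simeq S^1$ and a cone on $EG$ attached.
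We denote the two cone points by $o$ and $*$ respectively.
The inclusion $BG \subset A$ is an isomorphism on homology and cohomology in degrees at least $3$.
Thus we may regard $b(K)$ and $\omega$ as classes of $A$, and still $\omega \cup \omega = 0$.

Choose a smooth function $\rho : S^d \to [0,1]$ which is supported in $(K \times \C) \cup O$ and equals $1$ near $N \cup \{|p| \geq R\} \cup \{\infty\}$.
Let $Z$ be a compact metric space with a map to $E$, and let $\widetilde{Z}$ be the induced $G$-covering.
We pull back $\rho$ and the color $x$ to $\widetilde{Z}$.
For an equivariant map $\gamma : \widetilde{Z} \to EG$, the equivariant map
\begin{equation}
\label{eq:coning}
(1-\rho)\gamma + \rho x : \widetilde{Z} \to EG * Q
\end{equation}
induces a map $\widehat{\gamma} : Z \to A$.
Any two choices of $\gamma$ are equivariantly homotopic.
So $\widehat{\gamma}$ is unique up to homotopy relative to the set where $\rho = 1$.

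For $Z = E$, we extend $\widehat{\gamma}$ to $f : S^d \to A$ by $f(N) = o$.
Note that $f(p) = *$ for $|p| \geq R$.

\begin{lemma}
\label{lem:f}
We have $f_*[S^d] = b(K)$.
\end{lemma}
\begin{proof}
Take $\gamma$ to be the restriction of an equivariant map from the universal covering of $M$.
Extend $\rho$ by $1$ over $D^{n+1} \times S^1$, and extend the color over the preimage of this set as a locally constant function.
Then (\ref{eq:coning}) gives a map $f_M : M \to A$.
Both $f$ and $f_M$ factor through the same map on $E/\partial E$, so $f_*[S^d] = (f_M)_*[M]$.
Replacing $\rho$ by $r\rho$ for $0 \leq r \leq 1$, we obtain a homotopy from the classifying map of $M$ to $f_M$.
\end{proof}

\section{Alexander numbering along lines}
\label{sec:numbering}
In this section we construct a particular equivariant map to $EG$ on the space of pointed lines.

\subsection{Lifts of a line}
The oriented lines at distance at most $R$ from the origin form the compact orientable $(2n+2)$-manifold
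\[
\LL = \{ (u,v) \in \R^d \times \R^d \mid |u| = 1, \ u \perp v, \ |v| \leq R \} .
\]
For $\ell = (u,v)$ we write $\ell(t) = v + tu$, where $t \in [-R,R]$.
Let $T = \LL \times [-R,R]$ and define $e : T \to \R^d$ by $e(\ell,t) = \ell(t)$.
Then $e(\partial T) \subset \{ |p| \geq R \}$.

Fix $0 < \epsilon < 1$.
A \emph{passage} of $\ell$ is a component of $\ell^{-1}(\Int N)$.
It is \emph{deep} if it meets $\ell^{-1}(N_\epsilon)$.
Since $N_\epsilon$ and $E$ are disjoint compact sets, a line has finitely many deep passages.

\begin{lemma}
\label{lem:limit}
Suppose that $\epsilon_j \to 0$, that $\ell_j \to \ell$, and that $\ell_j$ has at least $k$ deep passages with respect to $\epsilon_j$.
Then $\ell$ meets $K$ in $k$ points lying in different passages.
\end{lemma}
\begin{proof}
There are parameters $t_1 < s_1 < t_2 < \dots < s_{k-1} < t_k$, depending on $j$, with $\ell_j(t_i) \in N_{\epsilon_j}$ and $\ell_j(s_i) \in E$.
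Pass to a subsequence along which they converge.
In the limit $\ell(t_i) \in K$ and $\ell(s_i) \in E$, so the inequalities remain strict.
\end{proof}

Choose a smooth map $\phi : S^d - K \to \R/\Z$ which induces $\alpha$ and is zero on $O$.
Lift it to $h : \widetilde{X} \to \R$ with $h = 0$ on $\widetilde{O}$, and call $h$ the \emph{height}.
Since $K$ is simply connected, $\alpha$ maps $\pi_1(K \times \C^*)$ isomorphically onto $\Z$.
Therefore:
\begin{itemize}
\item[(H)] Let $p \in K \times \C^*$ and let $x$ be a color over $K \times \C^*$. Each real number congruent to $\phi(p)$ is the height of exactly one lift of $p$ with color $x$.
\end{itemize}
Choose a smooth function $\chi$ on $S^d$ which is $0$ near $K$ and $1$ outside $N_\epsilon$.
Then $a = \chi \, d\phi$ is a smooth $1$-form on $S^d$.
We define the \emph{Alexander numbering} $w : T \to \R$ by
\[
w(\ell,t) = \int_{-R}^{t} \ell^* a .
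\]

\begin{lemma}
\label{lem:lift}
For $\ell \in \LL$ and $\tau \in [0,1)$, there is a unique continuous lift $\ell_\tau$ of $\ell$ to $\widetilde{X}$, defined on $\{ t \mid \ell(t) \notin N_\epsilon \}$, such that
\begin{enumerate}
\item $\ell_\tau(-R) \in \widetilde{O}$,
\item $0 \leq w(\ell,t) + \tau - h(\ell_\tau(t)) < 1$,
\item the color of $\ell_\tau$ is constant on each passage.
\end{enumerate}
\end{lemma}
\begin{proof}
We proceed from left to right.
Condition (2) holds at $t = -R$.
Outside the deep passages the lift is determined by continuity.
There (2) is preserved, because $a = d\phi$ outside $N_\epsilon$, and (3) holds because a passage is connected.
Let $(t',t'')$ be a deep passage and $x$ the color of $\ell_\tau(t')$.
For $t \in [t',t'']$ with $\ell(t) \notin N_\epsilon$, we must take the lift of $\ell(t)$ which has color $x$ and satisfies (2).
It exists and is unique by (H).
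It is continuous in $t$, since $w - \phi \circ \ell$ is locally constant modulo $\Z$ on the set of such $t$.
\end{proof}

Let $T_E = e^{-1}(E)$.
A point of the induced covering $\widetilde{T}_E$ is a triple $(\ell,t,\widetilde{p})$, where $\widetilde{p} \in \widetilde{X}$ lies over $\ell(t)$.
We define a function $\beta(\ell,t,\widetilde{p}) : [0,1) \to G$ by
\begin{equation}
\label{eq:beta}
\widetilde{p} = \beta(\ell,t,\widetilde{p})(\tau) \cdot \ell_\tau(t) .
\end{equation}

\subsection{Local form}
\label{subsec:local}
A \emph{chart of rank $k$} consists of a ball $U \subset \LL$ and disjoint closed intervals $[t_1',t_1''], \dots, [t_k',t_k'']$ in $(-R,R)$, numbered from left to right, with the following property.
If $J_0, \dots, J_k$ are the closures of the complementary intervals, then
\[
\ell([t_i',t_i'']) \subset \Int N, \qquad \ell(J_i) \cap N_\epsilon = \emptyset
\]
for all $\ell \in U$ and all $i$.
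A line with $k$ deep passages has a neighborhood which is a chart of rank $k$: take a sufficiently large closed interval in each deep passage.

In a chart, choose a continuous real lift $\phi_i$ of $\phi \circ e$ on $U \times J_i$, with $\phi_0 = w$.
The function $\xi_i = w - \phi_i$ does not depend on $t \in J_i$.
So $\xi_0 = 0$, and we obtain a smooth map $\xi = (\xi_1, \dots, \xi_k) : U \to \R^k$.

We triangulate $\R^k$ by the hyperplanes $\xi_i \in \Z$ and $\xi_i - \xi_j \in \Z$.
This is the Freudenthal triangulation.
For $\xi \in \R^k$, put
\[
\lfloor \xi + \tau \rfloor = ( \lfloor \xi_1 + \tau \rfloor, \dots, \lfloor \xi_k + \tau \rfloor ) \in \Z^k .
\]
As $\tau$ runs over $[0,1)$, this vector runs in increasing order through the vertices of the open simplex containing $\xi$.
Since $\xi = \int_0^1 \lfloor \xi + \tau \rfloor \, d\tau$, the time spent at a vertex is the corresponding barycentric coordinate of $\xi$.

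\begin{proposition}
\label{prop:local}
In a chart of rank $k$, there are a continuous lift $e_0$ of $e$ on $U \times (J_0 \cup \dots \cup J_k)$ and simplicial maps $\beta_0, \dots, \beta_k : \R^k \to EG$ such that
\[
\beta(\ell, t, e_0(\ell,t)) = \beta_i(\xi(\ell)) \qquad \text{for } (\ell,t) \in T_E \cap (U \times J_i) .
\]
In particular, $\beta$ is a continuous equivariant map $\widetilde{T}_E \to EG$.
\end{proposition}
\begin{proof}
For $m = (m_1, \dots, m_k) \in \Z^k$, we define a continuous lift $e_m$ of $e$ on $U \times J_i$ by induction on $i$.
On $U \times J_0$, it starts in $\widetilde{O}$.
On $U \times J_i$, it has height $\phi_i + m_i$, and its color at $t_i''$ equals its color at $t_i'$.
This is well defined by (H).
Two lifts on a connected set differ by a covering transformation, so $e_0 = g_i(m) e_m$ on $U \times J_i$ for some $g_i(m) \in G$.

Let $\ell \in U$.
By Lemma \ref{lem:lift}, the height of $\ell_\tau$ on $J_i$ is $\phi_i + \lfloor \xi_i(\ell) + \tau \rfloor$, and its colors at $t_i'$ and $t_i''$ agree.
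So $\ell_\tau = e_m(\ell, \cdot)$ on every $J_i$, with $m = \lfloor \xi(\ell) + \tau \rfloor$.
Hence the formula holds with
\[
\beta_i(\xi)(\tau) = g_i( \lfloor \xi + \tau \rfloor ),
\]
and this is the simplicial map extending $g_i : \Z^k \to G$.
Equivariance is clear from (\ref{eq:beta}).
Continuity follows because the disjoint sets $U \times J_i$ cover the part of $T_E$ over $U$.
\end{proof}

\section{Secant lines}
\label{sec:secants}
In this section we compare $\beta$ at two points of the same line.
Let
\[
W = \{ (\ell,s,t) \mid \ell \in \LL, \ -R \leq s \leq t \leq R \} .
\]
This is a compact orientable manifold with corners, of dimension $2d$.
For a pointed space $Y$, let $DY \subset Y \times Y$ be the union of the diagonal and $Y \vee Y$.
A map $g : (T, \partial T) \to (Y, *)$ induces a map of pairs
\[
g^{(2)} : (W, \partial W) \to (Y \times Y, DY), \qquad g^{(2)}(\ell,s,t) = (g(\ell,s), g(\ell,t)) .
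\]
A homotopy of $g$ relative to $\partial T$ induces a homotopy of maps of pairs.

Let $\overline{\beta} : T_E \to BG$ be the map induced by $\beta$.
Extend $\widehat{\beta} : T_E \to A$ by the value $o$ to a map $F : (T, \partial T) \to (A, *)$.
By \S \ref{subsec:cones},
\begin{equation}
\label{eq:homotopy}
F \simeq f \circ e \quad \text{relative to } \partial T .
\end{equation}

\begin{lemma}
\label{lem:dimension}
Suppose that every line has at most $k$ deep passages.
Then the compact set $F^{(2)}(W)$ has covering dimension at most $k+2$.
The compact set of all pairs $(\overline{\beta}(\ell,s), \overline{\beta}(\ell,t))$ has covering dimension at most $k$.
\end{lemma}
\begin{proof}
Cover $\LL$ by finitely many charts of rank at most $k$.
By Proposition \ref{prop:local}, over a chart every value of $F^{(2)}$ is represented by a pair
\[
\bigl( (1-r)\beta_i(\xi) + r x, \ (1-r')\beta_j(\xi) + r' x' \bigr)
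\]
with the same $\xi$ in both entries.
There are countably many choices of $i$, $j$, $x$, $x'$ and of a simplex containing $\xi$.
For each choice, the barycentric coordinates of the pair are polynomials in $(\xi, r, r')$.
So these pairs meet each open product cell of $A \times A$ in a semialgebraic set of dimension at most $k+2$.
Such a set is a countable union of compact sets of at most this dimension, and the sum theorem \cite[Chapter III]{hurewicz-wallman} gives the first claim.
The second is the case $r = r' = 0$.
\end{proof}

\begin{theorem}
\label{thm:main}
Let $K \subset \R^{n+2}$ be an essential tame $n$-knot.
Then some line $\ell$ meets $K$ in at least $2n+2$ points.
For any tubular neighborhood $N$, we can choose $\ell$ and $2n+2$ such points so that they lie in different components of $\ell \cap \Int N$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:limit} and compactness of $\LL$, it suffices to find for each $\epsilon$ a line with at least $2n+2$ deep passages.
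Suppose that every line has at most $2n+1 = 2d-3$.

Take $\omega \in H^d(A;\F)$ as in Lemma \ref{lem:omega}.
The space $DA$ is a wedge of three copies of $A$, and $\omega \times \omega$ restricts to $\omega \cup \omega$, $0$ and $0$ on them.
Since $\omega \cup \omega = 0$, the class $\omega \times \omega$ comes from a class
\[
\zeta \in H^{2d}(A \times A, DA; \F) .
\]

Let $\Sigma$ be the $d$-sphere obtained from $S^d$ by collapsing the complement of $\{|p| < R\}$ to a base point.
We regard $e$ as a map to $\Sigma$ and $f$ as a map from $\Sigma$.
Two distinct points $p$, $q$ of $\{|p| < R\}$ determine a unique $(\ell,s,t) \in W$ with $\ell(s) = p$ and $\ell(t) = q$, and it depends smoothly on them.
So $e^{(2)}$ is a homeomorphism over the connected set $\Sigma \times \Sigma - D\Sigma$.
Hence it sends $[W, \partial W]$ to the image of $\pm[\Sigma \times \Sigma]$ in $H_{2d}(\Sigma \times \Sigma, D\Sigma)$.
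By (\ref{eq:homotopy}) and Lemma \ref{lem:f},
\begin{equation}
\label{eq:square}
\langle (F^{(2)})^* \zeta, [W, \partial W] \rangle
= \pm \langle f^*\omega \times f^*\omega, [\Sigma \times \Sigma] \rangle
= \pm 1 .
\end{equation}

On the other hand, $C = F^{(2)}(W)$ has dimension at most $2d-1$ by Lemma \ref{lem:dimension}.
So the \v{C}ech cohomology of $(C, C \cap DA)$ vanishes in degree $2d$.
Take a finite subcomplex $A_0$ containing $F(T)$.
Then $F^{(2)}$ factors as
\[
(W, \partial W) \to (C, C \cap DA) \subset (A_0 \times A_0, DA_0),
\]
and \v{C}ech cohomology agrees with singular cohomology on the first and last pairs.
Thus $(F^{(2)})^* \zeta = 0$, which contradicts (\ref{eq:square}).
\end{proof}

Kuperberg \cite{kuperberg} deduced from his theorem that an algebraic surface containing the boundary of a knotted solid torus has degree at least eight.
We obtain an analogous bound.

\begin{corollary}
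If a non-zero real polynomial vanishes on the boundary of a tubular neighborhood $N$ of an essential $n$-knot, then its degree is at least $4n+4$.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:main} to $N_2$.
We obtain a line containing $2n+2$ points of $\Int N$ which are separated by points outside $N$.
This is an open condition, so we may assume that the polynomial does not vanish identically on the line.
The line meets $\partial N$ in at least $4n+4$ points.
\end{proof}

\section{Orders of $2$-knots}
\label{sec:two_knots}
In this section we give upper bounds for the order $\ord(K)$ defined in the introduction, and combine them with Theorem \ref{thm:main}.

\subsection{Generic knots}
\label{subsec:generic}
The $k$-tuples of distinct collinear points form a submanifold of $(\R^d)^k$ of dimension $2n+2+k$.
We call a smooth knot $K$ \emph{generic} if $K^k$ is transverse to this submanifold for $k = 2n+2$ and $k = 2n+3$.
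By the multijet transversality theorem \cite[Chapter II, \S 4]{GG}, generic embeddings form a residual set.
Since $K^k$ has codimension $2k$, a generic knot has no $2n+3$ collinear points.
Hence we have

\begin{corollary}
\label{cor:order}
Every smooth $n$-knot satisfies $\ord(K) \leq 2n+2$, with equality if $K$ is essential.
\end{corollary}

\subsection{Knots near a paraboloid}

\begin{lemma}
\label{lem:convex}
Let $K \subset \R^{n+1} \times \R$ be a smooth knot.
Suppose that its projection to $\R^{n+1}$ is an immersion with at most $k$ points in each fiber.
Then $\ord(K) \leq 2k$.
\end{lemma}
\begin{proof}
Near each of its points, $K$ lies in the graph of a compactly supported smooth function on $\R^{n+1}$.
By compactness, there are $r > 0$ and finitely many such functions $g_j$ with the following property: over any ball of radius $r$, the knot lies in at most $k$ of the graphs.
Let $C$ bound the $g_j$ and their first two derivatives in unit directions.
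Take $\delta > 0$ with $C\delta < \min(2, r/2, r^2/16)$.
The image $K_\delta$ of $K$ under $(y,z) \mapsto (y, |y|^2 + \delta z)$ is isotopic to $K$.

A vertical line meets $K_\delta$ in at most $k$ points.
Write any other line as $(y_0 + tu, z(t))$ with $|u| = 1$ and $z(t)$ affine, and put
\[
q(t) = |y_0 + tu|^2 - z(t) = (t - t_0)^2 - \lambda, \qquad c = \sqrt{\max(\lambda,0)} .
\]
Each intersection with $K_\delta$ is a zero of one of the functions $q_j(t) = q(t) + \delta g_j(y_0 + tu)$.
At such a zero $|q(t)| \leq C\delta$, so $\bigl| |t - t_0| - c \bigr| < r/4$.

If $c \leq r/2$, all intersections lie over one ball of radius $r$.
They are zeros of $k$ of the $q_j$, and each $q_j$ is strictly convex.
If $c > r/2$, they lie in the two intervals of radius $r/4$ about $t_0 \pm c$.
In each interval they are zeros of $k$ of the $q_j$, and there each $q_j$ is strictly monotone because $|q'| > r/2$.
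In both cases there are at most $2k$ intersections.
\end{proof}

\begin{theorem}
\label{thm:two_knots}
Every ribbon $2$-knot has order at most four.
A smooth $2$-knot has order six if its Alexander module has $\Z$-torsion, or if it is fibered with non-free commutator subgroup.
In particular, the $m$-twist spin of a non-trivial knot has order six for every $m \geq 2$.
\end{theorem}
\begin{proof}
A ribbon $2$-knot has a generic projection with neither branch points nor triple points \cite{yajima}.
So Lemma \ref{lem:convex} applies with $k = 2$.
The rest follows from Proposition \ref{prop:essential} and Corollary \ref{cor:order}.
\end{proof}

The $0$-twist spin is ribbon and the $1$-twist spin is trivial \cite{zeeman}.
So among twist-spun knots, the condition for six collinear points in Theorem \ref{thm:two_knots} is also necessary.

\section{Knots of any dimension}
\label{sec:general}
In this section we construct essential $n$-knots for all $n$, and then obtain the smaller even orders by spinning.

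\subsection{Essential knots}

\begin{proposition}
\label{prop:exist}
For every $n \geq 2$, there is an essential smooth $n$-knot.
\end{proposition}
\begin{proof}
For $n=2$ this follows from Proposition \ref{prop:essential}.
For the other cases, we construct for each $j \geq 3$ a smooth homology $j$-sphere $Y_j$ such that $\pi_1(Y_j)$ is normally generated by one element and $[Y_j] \neq 0$ in $H_j(\pi_1(Y_j);\mathbb{Q})$.
Let $Y_3$ be the Brieskorn sphere $\Sigma(2,3,7)$.
It is aspherical and is obtained by surgery on a trefoil.
So its group is normally generated by an element $c$ of infinite order.

Suppose that $Y_j$ is given, with normal generator $g$.
Let $\Gamma = \pi_1(Y_j) \times \Z$ and $\mu = (g,1)$.
Modulo $\mu$ the element $g$ becomes central, so the image of the perfect group $\pi_1(Y_j)$ is abelian and hence trivial.
Thus $\mu$ normally generates $\Gamma$.
Remove from $Y_j \times S^1$ an open tubular neighborhood of a loop representing $\mu$.
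The result $X_j$ has fundamental group $\Gamma$ and boundary $S^1 \times S^{j-1}$.
It has the homology of a circle, carried by the first factor of the boundary.

Let $Y_3^\circ$ be $Y_3$ minus an open ball.
Then $Z = \partial(Y_3^\circ \times D^{j-1})$ is a homology $(j+1)$-sphere with group $\pi_1(Y_3)$.
Remove from $Z$ an open tubular neighborhood of a loop representing $c$.
The result $X_j'$ has the homology of $S^{j-1}$, carried by the second factor of its boundary $S^1 \times S^{j-1}$.
So $Y_{j+1} = X_j \cup X_j'$ is a homology sphere.
Its group is $\Gamma *_{\mu = c} \pi_1(Y_3)$, which is normally generated by $c$.
Over the classifying space of this group, $Y_{j+1}$ is bordant to the disjoint union of $Y_j \times S^1$ and $Z$.
The class of $Z$ vanishes, since $H_{j+1}(\pi_1(Y_3);\mathbb{Q}) = 0$.
The class of $Y_j \times S^1$ is non-zero in $H_{j+1}(\Gamma;\mathbb{Q})$, which injects into the homology of the amalgam by the Mayer--Vietoris sequence.
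This completes the induction.

Now let $n \geq 3$.
The manifold $X_{n+1} \cup (D^2 \times S^n)$ is a homotopy sphere of dimension at least $5$.
By the $h$-cobordism theorem, it becomes the standard sphere after connected sum with its mirror image, which we perform away from $D^2 \times S^n$.
The knot $\{0\} \times S^n$ has group $\pi_1(Y_{n+1}) \times \Z$ and Seifert class $\pm[Y_{n+1}] \neq 0$.
\end{proof}

\subsection{Spun knots}

\begin{lemma}
\label{lem:skeleton}
Suppose that no line meets a tame $n$-knot $K$ in more than $k$ points.
Let $L$ be a compact polyhedron, and let $j_1, j_2 : L \to \R^d - K$ be maps with disjoint images.
Then the classifying map $L \times L \to BG \times BG$ of the induced $G \times G$-covering is homotopic to a map into the $k$-skeleton.
\end{lemma}
\begin{proof}
Choose $N$ and $R$ so that both images lie in $E \cap \{|p| < R\}$.
By Lemma \ref{lem:limit}, for small $\epsilon$ every line has at most $k$ deep passages.
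A pair $(p,q) \in L \times L$ determines continuously a point $(\ell,s,t) \in W$ with $\ell(s) = j_1(p)$ and $\ell(t) = j_2(q)$.
The map $(p,q) \mapsto (\overline{\beta}(\ell,s), \overline{\beta}(\ell,t))$ classifies the covering.
By Lemma \ref{lem:dimension}, its image is a compact set of dimension at most $k$.
The inclusion of this set factors up to homotopy through a nerve of dimension at most $k$, and we apply cellular approximation.
\end{proof}

\begin{theorem}
\label{thm:all_orders}
For $n \geq 2$, each of $2, 4, \dots, 2n+2$ is the order of a smooth $n$-knot.
\end{theorem}
\begin{proof}
The trivial knot has order $2$.
The value $2n+2$ is given by Proposition \ref{prop:exist} and Corollary \ref{cor:order}.
Let $1 \leq m < n$.
Let $J$ be a trefoil if $m=1$, and an essential smooth $m$-knot otherwise.
We show that the $(n-m)$-spin $K$ of $J$ has order $2m+2$.

By the compression theorem \cite{rourke-sanderson}, a closed $m$-manifold in $\R^{m+1} \times \R$ with a normal vector field can be isotoped so that it projects to $\R^{m+1}$ by an immersion.
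We do this for $J$ and make the immersion self-transverse.
Then each fiber has at most $m+1$ points.
Using a point of the image farthest from the origin, choose coordinates $(y_1, y', z)$ in which $y_1$ has a unique and non-degenerate minimum on $J$.
For $c$ slightly above this minimum, $J \cap \{y_1 \leq c\}$ is an unknotted disk, and
\[
K = \{ (\eta, y', z) \in \R^{n-m+1} \times \R^m \times \R \mid (c + |\eta|^2, y', z) \in J \} .
\]
Forgetting $z$ is an immersion of $K$ with at most $m+1$ points in each fiber.
So $\ord(K) \leq 2m+2$ by Lemma \ref{lem:convex}.

Let $k = \ord(K)$.
The part of $\R^d - K$ where $\eta$ lies on a given open ray is homotopy equivalent to the exterior $L$ of $J$, and its inclusion is an isomorphism on fundamental groups.
Two different rays give two maps from $L$ with disjoint images, and an ambient isotopy carries them along.
By Lemma \ref{lem:skeleton}, the classifying map $L \times L \to B\pi_1(L) \times B\pi_1(L)$ deforms into the $k$-skeleton.

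If $m=1$, restrict this map to the $4$-torus $\partial L \times \partial L$.
It is $\pi_1$-injective, so it lifts to a homotopy equivalence with a covering of the target.
Hence $k \geq 4$.
If $m \geq 2$, take $A$, $f$ and $\omega$ for the knot $J$, with base point $o$.
Lift the deformation equivariantly and apply (\ref{eq:coning}) to both factors.
This deforms
\[
f \times f : (L \times L, \partial(L \times L)) \to (A \times A, A \vee A)
\]
into the $(k+2)$-skeleton as a map of pairs.
By Lemma \ref{lem:f}, the class $\omega \times \omega$ of degree $2m+4$ pulls back to a non-zero class.
So $k \geq 2m+2$.
\end{proof}

\section{Cocycles and the number of secant lines}
\label{sec:count}
In this section $K$ is a generic smooth $n$-knot.
Let $\|K\|$ be the $\ell^1$-seminorm of $\sigma(K) \in H_{n+1}(G';\R)$.
We rewrite (\ref{eq:square}) as an integral and show that each secant contributes a bounded amount.

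\subsection{A cocycle on the colors}

\begin{lemma}
\label{lem:theta}
There is a $G$-invariant alternating cocycle $\theta : Q^{n+2} \to [-1,1]$ whose value on $\sigma(K)$ is $\|K\|$.
\end{lemma}
\begin{proof}
The group $G'$ acts freely on $Q$.
So there are $G'$-equivariant maps $G' \to Q$ and $Q \to G'$, and the complex of tuples in $Q$ computes $H_*(G';\R)$ isometrically.
The Hahn--Banach theorem gives a $G'$-invariant cocycle of norm at most $1$ with the required value.
We may replace it by its alternation.
Its translates by the powers of $\mu$ have the same properties, since $\mu_* \sigma(K) = \sigma(K)$ by (\ref{eq:wang}).
Their average with respect to an invariant mean on $\Z$ is $G$-invariant.
(For a meridian of finite order, this averaging appears in \cite{kabaya}.)
\end{proof}

Let $\Pi$ be the simplex of finitely supported probability measures $\sum \lambda_x \delta_x$ on $Q$.
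The Whitney form
\[
\Theta = \sum_{x_0, \dots, x_{n+1} \in Q} \theta(x_0, \dots, x_{n+1}) \, \lambda_{x_0} \, d\lambda_{x_1} \wedge \dots \wedge d\lambda_{x_{n+1}}
\]
is closed and $G$-invariant, and its integrals over the $(n+1)$-simplices are the values of $\theta$.
The maps to $\Pi$ used below are locally Lipschitz maps into finite-dimensional faces, so Stokes' formula applies to the pulled-back forms.

We take a smooth tubular neighborhood with $\phi = (\arg z)/2\pi$ on $N - K$, and take $\chi$ to be a non-decreasing function of $|z|$.
By a partition of unity, choose a smooth equivariant map $\lambda : \widetilde{X} \to \Pi$.
Put $\nu_0 = (1-\rho)\lambda + \rho \delta_x$, where $x$ is the color.
The form $\nu_0^* \Theta$ descends to $S^d - K$ and vanishes near $N - K$ and near $\{|p| \geq R\}$.
As in Lemma \ref{lem:f}, the restriction of $\nu_0$ over $E$ extends by the colors to the universal covering of $M$.
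So the integral of $\nu_0^*\Theta$ over a regular level of $\phi$ is the value of $\theta$ on $\pm\sigma(K)$.
Therefore
\begin{equation}
\label{eq:norm}
\int_{\R^d} a \wedge \nu_0^* \Theta = \pm \|K\| .
\end{equation}

For a step function $\gamma \in EG$, let $[\gamma] \in \Pi$ be its distribution on $G \subset Q$.
Over $e^{-1}(S^d - K)$, put $\nu_1 = (1-\rho)[\beta] + \rho \delta_x$.
We define a $d$-form on $T$ by
\[
\Omega = (e^* a - dw) \wedge \nu_1^* \Theta,
\]
extended by zero over $e^{-1}(K)$.
Let $p_1, p_2 : W \to T$ send $(\ell,s,t)$ to $(\ell,s)$ and $(\ell,t)$.

\begin{lemma}
\label{lem:integral}
We have $\int_W p_1^* \Omega \wedge p_2^* \Omega = \pm \|K\|^2$.
\end{lemma}
\begin{proof}
On $T \times [0,1]$, with last coordinate $r$, put
\[
\eta = e^* a - d(rw), \qquad \nu = (1-r)\nu_0 + r\nu_1, \qquad \Omega' = \eta \wedge \nu^* \Theta .
\]
Here $\nu_0$ is pulled back by $e$, and $\Omega'$ is again extended by zero.
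The form $d\eta = e^* da$ is supported over $N$, where $\nu^* \Theta = 0$.
So $\Omega'$ is closed.
It also vanishes near $\partial T \times [0,1]$.
The closed form $p_1^* \Omega' \wedge p_2^* \Omega'$ on $W \times [0,1]$ restricts to zero on the face $s=t$, because $\eta \wedge \eta = 0$.
Hence it restricts to zero on all of $\partial W \times [0,1]$.
By Stokes' formula, its integrals over $W \times \{0\}$ and $W \times \{1\}$ agree.
As we saw in the proof of Theorem \ref{thm:main}, $e^{(2)}$ has degree $\pm 1$.
So the first integral is the square of (\ref{eq:norm}) up to sign.
\end{proof}

\subsection{Contribution of a secant}

\begin{theorem}
\label{thm:count}
There is a constant $c_n > 0$, depending only on $n$, such that every generic smooth $n$-knot $K$ has at least $c_n \|K\|^2$ lines meeting it in $2n+2$ points.
\end{theorem}
\begin{proof}
We may assume that there are finitely many such lines, and we call them secants.

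First we integrate along the fibers of $W \to \LL$ in a chart of rank $k$.
The form $\Omega$ vanishes on $U \times [t_i',t_i'']$.
On $U \times J_i$, using the lift $e_0$ of Proposition \ref{prop:local}, we have
\[
\Omega = - d\xi_i \wedge \nu_1^* \Theta, \qquad \nu_1 = (1-\rho)[\beta_i(\xi)] + \rho \delta_x .
\]
For $x \in Q$, pull back $\Theta$ by the map $(\xi,r) \mapsto (1-r)[\beta_i(\xi)] + r\delta_x$.
Integrating over $r \in [0,r_0]$, we obtain an $n$-form $\psi_{i,x}(r_0)$ on $\R^k$.
The coefficient of $dt$ in $\nu_1^* \Theta$ is the $t$-derivative of $\xi^* \psi_{i,x}(\rho(\ell(t)))$, where $x$ is the color of $e_0(\ell,t)$.
We read this expression as zero where $\rho = 0$; the color is locally constant near the support of $\rho$.
At both ends of $J_i$ we have $\rho = 1$, and the colors $x_i^-$, $x_i^+$ there are constant on $U$.
So the integral of $\Omega$ along $J_i$ is $\pm \xi^* \Psi_i$, where
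\[
\Psi_i = d\xi_i \wedge \bigl( \psi_{i,x_i^+}(1) - \psi_{i,x_i^-}(1) \bigr) .
\]
If $s$ and $t$ lie in the same $J_i$, then $p_1^* \Omega \wedge p_2^* \Omega = 0$, since $d\xi_i$ occurs twice.
Hence the fiber integral of $p_1^* \Omega \wedge p_2^* \Omega$ is $\xi^* \Psi$, where
\[
\Psi = \sum_{i<j} \pm \Psi_i \wedge \Psi_j
\]
is a $(2n+2)$-form on $\R^k$.
It is zero if $k < 2n+2$.
If $k = 2n+2$, its density is bounded by a constant $C_n$ depending only on $n$.
Indeed $|\theta| \leq 1$, the maps $\beta_i$ are simplicial, and the triangulation of $\R^k$ has finitely many simplices up to translation.

Next let $\ell_0$ be an oriented secant, and let $k = 2n+2$.
It meets $K$ at exactly $k$ parameters $t_1 < \dots < t_k$.
Genericity says that $(\ell, s_1, \dots, s_k) \mapsto (z(\ell(s_i)))_i \in \C^k$ is a local diffeomorphism at $(\ell_0, t_1, \dots, t_k)$.
In particular, the plane curve $z \circ \ell_0$ has non-zero velocity at $t_i$.
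For each $i$, rotate the $z$-plane so that this velocity is real.
Take small disjoint intervals $[t_i',t_i'']$ around the $t_i$.
For $\ell$ near $\ell_0$, they are mapped into $\Int N$, and the arc $z(\ell([t_i',t_i'']))$ is a graph over a real interval with $0$ in its interior.
Let $y_i(\ell)$ be the value of this graph at $0$.
By genericity, $y_1, \dots, y_k$ are coordinates on $\LL$ near $\ell_0$.
Let $U = \{ |y_i| \leq \delta \text{ for all } i \}$ be a small cube.
We choose these cubes to be disjoint for different oriented secants.

Now take $\epsilon$ small.
Then each $U$ is a chart of rank $k$.
By Lemma \ref{lem:limit}, every line outside these cubes has fewer than $k$ deep passages.
So the integral in Lemma \ref{lem:integral} is the sum of the integrals $\int_U \xi^* \Psi$.

On $N$, the form $da$ is pulled back from a non-negative $2$-form of total mass $1$ on the disk $|z| \leq \epsilon$.
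Let $m_i(\ell) \in [0,1]$ be the mass of the part of this disk below the $i$-th arc.
Close the arc by a path which passes below the disk.
Stokes' formula shows that
\[
\xi_i - \xi_{i-1} = \pm m_i + \text{constant} \qquad \text{on } U .
\]
Thus $\xi$ is obtained from $m = (m_1, \dots, m_k)$ by a volume-preserving affine map.
For small $\epsilon$, we have $m_i = 1$ on the face $y_i = \delta$ and $m_i = 0$ on the face $y_i = -\delta$.
So $m : U \to [0,1]^k$ sends faces to the corresponding faces, and has degree $\pm 1$.
It follows that $| \int_U \xi^* \Psi | \leq C_n$.

Each secant has two orientations.
By Lemma \ref{lem:integral}, the theorem holds with $c_n = 1/(2C_n)$.
\end{proof}

\begin{example}
If $K$ is fibered, then $\|K\|$ is the simplicial volume of the closed fiber, by Gromov's mapping theorem \cite{gromov_vol}.
Let $J$ be a hyperbolic knot in $S^3$.
By Thurston's Dehn filling theorem \cite{thurston}, its $m$-fold cyclic branched covering is hyperbolic for large $m$, with volume $(1 + o(1)) \, m \operatorname{Vol}(S^3 - J)$.
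The simplicial volume of a closed hyperbolic $3$-manifold is a universal multiple of its volume.
Therefore there is a universal constant $c > 0$ such that, for large $m$, every generic embedding of the $m$-twist spin of $J$ has at least
\[
c \, m^2 \operatorname{Vol}(S^3 - J)^2
\]
lines meeting it in six points.
\end{example}

\end{document}
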